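\documentclass[10pt, reqno]{article}
\usepackage{geometry}
\usepackage{amsmath, amsthm, amssymb, titlesec}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\titleformat{\section}[block]{\scshape\filcenter}{\thesection.}{3pt}{}
\titleformat{\subsection}[block]{\scshape\filcenter}{\thesubsection.}{3pt}{}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}

\title{\large\textbf{A SHORT PROOF OF THE PLANARITY ESTIMATE\\ FOR PINCHED MEAN CURVATURE FLOW}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove Naff's planarity estimate, with a better exponent and under the condition $|A|^2 < \frac{4}{3n}|H|^2$ in every dimension $n \geq 2$, by applying the maximum principle to a symmetric form on the normal bundle.
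\end{abstract}

\section{Introduction}

This note concerns the singularities of closed $n$-dimensional solutions of the mean curvature flow in $\mathbb{R}^N$. Let $A$ be the second fundamental form and $H$ the mean curvature vector. Andrews and Baker \cite{AB10} showed that the inequality $|A|^2 < c|H|^2$ persists along the flow when $c \leq \frac{4}{3n}$. If also $c \leq \frac{1}{n-1}$, they proved that the solution shrinks to a round point, as Huisken \cite{Hui84} had done for convex hypersurfaces. For $n \geq 5$ the preserved range allows other singularities, such as necks. Naff \cite{Naf22} discovered that these still have codimension one. He considered the tensor
\[
\hat A := A - \frac{\langle A, H\rangle}{|H|^2}\,H
\]
and proved the following \textit{planarity estimate}. If $n \geq 5$ and initially $|A|^2 < c_n|H|^2$, where $c_n = \min\{\frac{4}{3n}, \frac{3(n+1)}{2n(n+2)}\}$, then
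\begin{equation}\label{planarity}
|\hat A|^2 \leq C|H|^{2-\sigma}
\end{equation}
throughout the flow, with constants $\sigma > 0$ and $C < \infty$ determined by the initial submanifold.

The estimate has since been extended in several directions. Lee, Naff and Zhu \cite{LNZ25} gave a scale-invariant version, which Cheng \cite{Che26} and Ruatta \cite{Rua26} localized. Lynch \cite{Lyn26} gave a new complete proof, based on a sharp Kato inequality, which reaches the constant $\frac{4}{3n}$ for all $n \geq 5$ with $\sigma = \frac{1}{15}$ in \eqref{planarity}. Ruatta raised this to $\sigma = \frac13$. All of these arguments start from the evolution equation of $|\hat A|^2$. Since $\hat A$ is defined using the direction $H/|H|$, that equation contains a term of indefinite sign involving $\nabla(H/|H|)$. The main work is to absorb this term, by splitting $\nabla A$ into components and balancing the constants in several inequalities between them.

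We give a proof in which this term never arises, because neither $\hat A$ nor $H/|H|$ is differentiated. It yields the following statement.

\begin{theorem}\label{main}
Let $n \geq 2$ and $N > n+1$, and let $F : M \times [0,T) \to \mathbb{R}^N$ be a smooth mean curvature flow of immersions of a closed $n$-manifold. Assume that $f := \frac{4}{3n}|H|^2 - |A|^2$ is positive at time $0$. Then $f > 0$ and
\[
|\hat A|^2 \leq C_0 \sqrt{f} \leq \frac{C_0}{\sqrt{3n}}\,|H|
\]
on $M \times [0,T)$. Here $C_0$ is the maximum of $|\mathring A|^2/\sqrt{f}$ at time $0$, and $\mathring A$ is the traceless part of $A$.
\end{theorem}

As $c_n \leq \frac{4}{3n}$, this contains Naff's theorem \cite[Theorem 1.1]{Naf22}, with $\sigma = 1$. For the passage from \eqref{planarity} to the statement that blow-up limits have codimension one, see \cite[Section 2]{Naf22}.

The idea is to regard $f$ as the trace of a symmetric form on the normal bundle, namely
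\[
Q = \frac{4}{3n}\, H \otimes H - \sum_{i,j} A_{ij} \otimes A_{ij}.
\]
On the normal directions orthogonal to $H$, the trace of $Q$ is $-|\hat A|^2$, so planarity follows from a lower bound for $Q$. The Codazzi equation holds in each normal direction separately, and for this reason the gradient terms in the evolution of $Q$ have the right sign and can be discarded. The reaction terms are handled by one elementary matrix inequality. The result is that $Q$ and $\sqrt f$ are supersolutions of the same \textit{linear} operator $\nabla_t - \Delta - 4|\mathring A|^2$, and the maximum principle compares them. Apart from the Codazzi equation, the only fact we quote is the evolution equation of $A$. In particular, the preservation of pinching is proved along the way.

Section 2 fixes notation and recalls the maximum principle. Section 3 computes the evolution of $Q$, and Section 4 estimates its terms and proves Theorem \ref{main}.

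Several ingredients have earlier sources. The plan of comparing $|\hat A|^2$ with a power of $f$ is Naff's, and the maximum principle for tensors is Hamilton's \cite{Ham82},\cite{Ham86}. The gradient inequality in Lemma \ref{gradient} is Huisken's \cite{Hui84}. Lemma \ref{matrix} refines an inequality of Chern, do Carmo and Kobayashi \cite{CCK70}; its proof is the one used in \cite{AB10}, and it is stated in this form in \cite{Lyn26}. The form $\sum A_{ij} \otimes A_{ij}$ goes back to Simons \cite{Sim68}, and Lu \cite{Lu11} used its eigenvalues to prove rigidity theorems for minimal submanifolds. Finally, Chow \cite{Cho26} has recently studied pinching conditions given by quadratic forms in $A$ indexed by \textit{tangent} vectors and two-forms, whose gradient terms also have a sign by the Codazzi equation. He obtains planarity for those conditions when $n \geq 10$, by a nonlinear deformation of curvature cones. To our knowledge, the inequality for $Q$ in Proposition \ref{key} and its use for planarity are new.

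\section{Notation and Preliminaries}

Throughout, $n \geq 2$, $M$ is closed, and $F : M \times [0,T) \to \mathbb{R}^N$ solves $\partial_t F = H$. The tangent and normal bundles $TM$ and $NM$ are subbundles of the trivial $\mathbb{R}^N$-bundle over $M \times [0,T)$. Differentiating in $\mathbb{R}^N$ and projecting defines a connection $\nabla$ on each of them, in time as well as in space. The metrics $g$ on $TM$ and $g^\perp$ on $NM$ are parallel. Hence the heat operator
\[
\Box := \nabla_t - \Delta
\]
commutes with all traces. On functions it is $\partial_t - \Delta$.

At a given point, $e_1, \dots, e_n$ and $\nu_1, \dots, \nu_{N-n}$ are orthonormal bases of the tangent and normal spaces. For a normal vector $\xi$, a subscript $\xi$ denotes the component in the direction $\xi$ of a tensor with values in $NM$, and a subscript $\alpha$ stands for $\nu_\alpha$. Thus $A_\xi = \langle A, \xi\rangle$ is a symmetric $n \times n$ matrix, with trace $H_\xi$ and traceless part $\mathring A_\xi = A_\xi - \frac1n H_\xi I$. In $(\nabla A)_\xi$ and $(\Box A)_\xi$ the derivative is taken first, so $\xi$ need only be defined at one point. Matrices carry the inner product $\langle X, Y\rangle = \tr(X^TY)$, and $[X,Y] = XY - YX$. Inequalities between symmetric forms on $NM$ are meant in the sense of quadratic forms.

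The Codazzi equation says that the $3$-tensor $(\nabla A)_\xi$ is totally symmetric. Its trace is $(\nabla H)_\xi$. The standard evolution equation of the second fundamental form \cite[Section 2.3 and (25)--(26)]{AB10} and its trace read
\begin{align}
\label{evolution-A} (\Box A)_\xi &= \sum_\alpha \langle A_\xi, A_\alpha\rangle A_\alpha + \sum_\alpha \big(A_\alpha^2 A_\xi + A_\xi A_\alpha^2 - 2A_\alpha A_\xi A_\alpha\big),\\
\label{evolution-H} (\Box H)_\xi &= \sum_\alpha \langle A_\xi, A_\alpha\rangle H_\alpha.
\end{align}

\begin{remark}
In \cite{Naf22} the time derivative is applied to the coordinate components of $A$, which adds $-\langle H, A_{ik}\rangle A_{jk} - \langle H, A_{jk}\rangle A_{ik}$ to the equation for $A_{ij}$. Here these terms are contained in $\nabla_t$. Note also that the letter $Q$ has other meanings in \cite{Naf22} and \cite{Lyn26}.
\end{remark}

We need only the linear case of Hamilton's maximum principle.

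\begin{lemma}[Maximum principle]\label{maximum}
Let $W$ be a smooth symmetric form on $NM$ with $\Box W \geq \phi W$, where $\phi$ is a continuous function on $M \times [0,T)$. If $W \geq 0$ at time $0$, then $W \geq 0$ at all times. The same holds for a function $u$ in place of $W$.
\end{lemma}
\begin{proof}
Fix $T' < T$ and a constant $\Lambda > \max_{M \times [0,T']} \phi$, and put $V = e^{-\Lambda t}W$. Suppose that the minimum of $V(\xi,\xi)$, over the compact set of unit normal vectors above $M \times [0,T']$, is negative. It is attained by some $\xi$ at a point $(p,t_0)$ with $t_0 > 0$. Parallel transport of $\xi$ along the geodesics through $p$ gives $(\Delta V)(\xi,\xi) \geq 0$. Parallel transport backwards in time gives $(\nabla_t V)(\xi,\xi) \leq 0$. So
\[
0 \geq (\Box V)(\xi,\xi) \geq (\phi - \Lambda)V(\xi,\xi) > 0,
\]
which is impossible. For a function $u$, take $W = u\,g^\perp$.
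\end{proof}

\section{Evolution of $Q$}

For normal vectors $\xi$ and $\eta$ at the same point, define
\begin{equation}\label{def-Q}
Q(\xi,\eta) := \frac{4}{3n}H_\xi H_\eta - \langle A_\xi, A_\eta\rangle = \frac{1}{3n}H_\xi H_\eta - \langle \mathring A_\xi, \mathring A_\eta\rangle.
\end{equation}
Taking the trace, we have
\begin{equation}\label{def-f}
f = \tr Q = \frac{1}{3n}|H|^2 - |\mathring A|^2.
\end{equation}

\begin{proposition}[Evolution of $Q$]\label{evolution-Q}
For each normal vector $\xi$ we have $\frac12(\Box Q)(\xi,\xi) = \mathcal{R}(\xi) + \mathcal{G}(\xi)$, where
\begin{align*}
\mathcal{R}(\xi) &:= \sum_\alpha \Big(\langle A_\xi, A_\alpha\rangle\, Q(\xi,\nu_\alpha) - \big|[A_\xi, A_\alpha]\big|^2\Big),\\
\mathcal{G}(\xi) &:= |(\nabla A)_\xi|^2 - \frac{4}{3n}|(\nabla H)_\xi|^2.
\end{align*}
\end{proposition}
\begin{proof}
The product rule, applied to $Q = \frac{4}{3n} H \otimes H - \sum A_{ij} \otimes A_{ij}$, gives
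\[
\frac12(\Box Q)(\xi,\xi) = \frac{4}{3n}H_\xi(\Box H)_\xi - \langle A_\xi, (\Box A)_\xi\rangle + \mathcal{G}(\xi).
\]
Symmetric matrices satisfy $\langle X, Y^2X + XY^2 - 2YXY\rangle = 2\tr(X^2Y^2) - 2\tr(XYXY) = |[X,Y]|^2$. So by \eqref{evolution-A} and \eqref{evolution-H}, the first two terms on the right add up to
\[
\sum_\alpha \langle A_\xi, A_\alpha\rangle\Big(\frac{4}{3n}H_\xi H_\alpha - \langle A_\xi, A_\alpha\rangle\Big) - \sum_\alpha \big|[A_\xi, A_\alpha]\big|^2 = \mathcal{R}(\xi). \qedhere
\]
\end{proof}

\section{Proof of Theorem 1.1}

We bound $\mathcal{R}$ and $\mathcal{G}$ from below and then apply the maximum principle. Neither bound assumes any pinching.

\subsection{The Reaction Terms}

\begin{lemma}\label{matrix}
If $X$ and $Y$ are symmetric matrices, then $|[X,Y]|^2 + 2\langle X, Y\rangle^2 \leq 2|X|^2|Y|^2$.
\end{lemma}
\begin{proof}
We may assume that $X$ is diagonal, with entries $x_i$. Then
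\[
|[X,Y]|^2 = \sum_{i \neq j}(x_i - x_j)^2Y_{ij}^2 \leq 2|X|^2\sum_{i \neq j}Y_{ij}^2, \qquad
\langle X, Y\rangle^2 = \Big(\sum_i x_iY_{ii}\Big)^2 \leq |X|^2\sum_i Y_{ii}^2.
\]
Add twice the second inequality to the first.
\end{proof}

\begin{lemma}[Lower bound for $\mathcal{R}$]\label{reaction}
For each normal vector $\xi$,
\[
\mathcal{R}(\xi) \geq 2|\mathring A|^2\,Q(\xi,\xi) + \frac{2}{3n}fH_\xi^2.
\]
\end{lemma}
\begin{proof}
Put $q_\alpha = Q(\xi,\nu_\alpha)$ and $k_\alpha = \frac{1}{3n}H_\xi H_\alpha$. The two expressions in \eqref{def-Q} say that
\[
\langle A_\xi, A_\alpha\rangle = 4k_\alpha - q_\alpha, \qquad \langle \mathring A_\xi, \mathring A_\alpha\rangle = k_\alpha - q_\alpha.
\]
Since $[A_\xi, A_\alpha] = [\mathring A_\xi, \mathring A_\alpha]$, Lemma \ref{matrix} shows that the $\alpha$-th summand of $\mathcal{R}(\xi)$ is at least
\[
(4k_\alpha - q_\alpha)q_\alpha + 2(k_\alpha - q_\alpha)^2 - 2|\mathring A_\xi|^2|\mathring A_\alpha|^2
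= q_\alpha^2 + 2k_\alpha^2 - 2|\mathring A_\xi|^2|\mathring A_\alpha|^2.
\]
(The cross terms cancel because the constant in $Q$ is $\frac{4}{3n}$.) Drop $q_\alpha^2$, sum over $\alpha$, and substitute $|\mathring A_\xi|^2 = \frac{1}{3n}H_\xi^2 - Q(\xi,\xi)$. This gives
\[
\mathcal{R}(\xi) \geq \frac{2}{9n^2}H_\xi^2|H|^2 - 2|\mathring A_\xi|^2|\mathring A|^2
= 2|\mathring A|^2\,Q(\xi,\xi) + \frac{2}{3n}H_\xi^2\Big(\frac{1}{3n}|H|^2 - |\mathring A|^2\Big).
\]
The last factor is $f$, by \eqref{def-f}.
\end{proof}

\subsection{The Gradient Terms}

\begin{lemma}[Nonnegativity of $\mathcal{G}$]\label{gradient}
For each normal vector $\xi$, we have $\mathcal{G}(\xi) \geq 0$.
\end{lemma}
\begin{proof}
Put $S = (\nabla A)_\xi$, $v = (\nabla H)_\xi$ and $E_{ijk} = \delta_{ij}v_k + \delta_{jk}v_i + \delta_{ki}v_j$. As $S$ is totally symmetric with trace $v$, we have $\langle S, E\rangle = 3|v|^2$. Also $|E|^2 = 3(n+2)|v|^2$. By Cauchy--Schwarz, $|S|^2 \geq \frac{3}{n+2}|v|^2$, and $\frac{3}{n+2} \geq \frac{4}{3n}$ for $n \geq 2$.
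\end{proof}

Proposition \ref{evolution-Q} and Lemmas \ref{reaction} and \ref{gradient} combine to give the inequality on which the proof rests.

\begin{proposition}[Differential inequality for $Q$]\label{key}
Let $L := \Box - 4|\mathring A|^2$. Then
\begin{equation}\label{key-inequality}
LQ \geq \frac{4}{3n}\,f\,H \otimes H.
\end{equation}
\end{proposition}

\subsection{Conclusion of the Proof}

Assume now that $f > 0$ at time $0$. Taking the trace of \eqref{key-inequality} and using \eqref{def-f}, we get
\begin{equation}\label{inequality-f}
\Box f \geq \Big(4|\mathring A|^2 + \frac{4}{3n}|H|^2\Big)f = 8|\mathring A|^2f + 4f^2 \geq 8|\mathring A|^2f.
\end{equation}
Lemma \ref{maximum} gives $f \geq 0$. Then $\Box f \geq 0$, so the same lemma gives $f \geq \min_M f(\cdot,0) > 0$. In particular $H$ never vanishes and $\sqrt f$ is smooth. By \eqref{inequality-f},
\[
\Box\sqrt f = \frac{\Box f}{2\sqrt f} + \frac{|\nabla f|^2}{4f^{3/2}} \geq 4|\mathring A|^2\sqrt f.
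\]
Together with \eqref{key-inequality}, this shows that
\begin{equation}\label{supersolutions}
L\sqrt f \geq 0 \qquad \text{and} \qquad LQ \geq 0.
\end{equation}

Consider the symmetric form
\[
W := \big(C_0\sqrt f + \tr Q\big)\,g^\perp - Q.
\]
Given a unit normal vector $\xi$, choose the orthonormal basis so that $\nu_1 = \xi$. By \eqref{def-Q},
\begin{equation}\label{value-W}
W(\xi,\xi) = C_0\sqrt f + \sum_{\alpha \geq 2}Q(\nu_\alpha,\nu_\alpha) = C_0\sqrt f - \sum_{\alpha \geq 2}|\mathring A_\alpha|^2 + \frac{1}{3n}\sum_{\alpha \geq 2}H_\alpha^2.
\end{equation}
This is at least $C_0\sqrt f - |\mathring A|^2$, so $W \geq 0$ at time $0$ by the choice of $C_0$. Since $g^\perp$ is parallel and $L$ commutes with the trace, \eqref{supersolutions} gives
\[
(LW)(\xi,\xi) = C_0\,L\sqrt f + \sum_{\alpha \geq 2}(LQ)(\nu_\alpha,\nu_\alpha) \geq 0.
\]
Lemma \ref{maximum}, with $\phi = 4|\mathring A|^2$, now shows that $W \geq 0$ on $M \times [0,T)$.

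Finally, take $\xi = H/|H|$ in \eqref{value-W}. For $\alpha \geq 2$ we then have $H_\alpha = 0$ and $\mathring A_\alpha = A_\alpha$, while $\hat A = \sum_{\alpha \geq 2}A_\alpha\nu_\alpha$. Therefore
\[
0 \leq W(\xi,\xi) = C_0\sqrt f - |\hat A|^2.
\]
Since $f \leq \frac{1}{3n}|H|^2$ by \eqref{def-f}, Theorem \ref{main} is proved. \qed

\end{document}
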